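# Capacitated confluent flow: the approximation threshold is log n, up to log log factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a confluent flow, all traffic leaving a node uses the same arc. We give an $O(\log n\log\log n)$-approximation for maximum-throughput single-sink confluent flow with arbitrary capacities, under the no-bottleneck assumption. The problem is NP-hard to approximate within $\Omega(\log n/\log\log n)$, so this determines its approximability up to $\log\log n$ factors. We also obtain the optimal $O(\log n)$ congestion bound for monotone networks, and a bicriteria algorithm with congestion $1+\varepsilon$ when there are bottlenecks. The rounding resembles the method of Leichter, Moseley and Pruhs for gammoids: cancel cycles until a forest remains, then resolve two sink leaves against each other.

## 1. Introduction

Let $G=(V\cup\{t\},A)$ be a simple digraph with sink $t$, and let $n=|V|$. Each $v\in V$ has a capacity $\mu(v)>0$ and a demand $d(v)\ge0$. We write $d(S)=\sum_{v\in S}d(v)$, and similarly for other functions.

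A *routing tree* $T$ is an in-arborescence rooted at $t$, not necessarily spanning. Let $T_v$ be the set of descendants of $v$, including $v$. A *confluent flow* is a routing tree $T$ with a set $S\subseteq V(T)\setminus\{t\}$ of served nodes. Its *throughput* is $d(S)$. It has *congestion* at most $\rho$ if
$$d(S\cap T_v)\le\rho\,\mu(v)\qquad\text{for all }v\in V(T)\setminus\{t\}.$$
It is *feasible* if this holds with $\rho=1$. Let OPT be the maximum feasible throughput. Arc capacities, undirected edges and several demands at one node reduce to this model by subdividing arcs, bidirecting edges and adding pendant nodes.

The *no-bottleneck assumption* (NBA) is $\max d\le\min\mu$. A network is *monotone* if $\mu(u)\le\mu(v)$ for every arc $uv$ with $v\ne t$.

### Previous results

- For uniform capacities, Chen et al. [1] gave a 3-approximation for throughput and tight logarithmic bounds for congestion.
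- For general capacities, Shepherd and Vetta [6] showed that throughput is NP-hard to approximate within polynomial factors. Under the NBA it remains hard within $\log^{1-\varepsilon}n$.
- Shepherd, Vetta and Wilfong [7] gave polylogarithmic approximations in three settings: throughput under the NBA, throughput with congestion 2 without the NBA, and congestion in monotone networks. Golin, Khodabande and Qin [4] improved the rounding for monotone networks.

The best bounds I know from this work are $O(\log^6n)$ for throughput under the NBA and $O(\log^4n)$ for monotone congestion. This leaves open the correct power of $\log n$. We show that it is 1 in both cases.

### New results

All algorithms below are randomized and run in polynomial time. Throughput guarantees are in expectation.

**Theorem 1.** Under the NBA, one can find a feasible confluent flow of throughput $\mathrm{OPT}/O(\log n\log\log n)$.

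**Theorem 2.** For arbitrary instances and fixed $\varepsilon\in(0,1]$, one can find a confluent flow of congestion at most $1+\varepsilon$ and throughput $\mathrm{OPT}/O(\varepsilon^{-1}\log n\log\log n)$.

**Theorem 3.** Consider a monotone network, with or without the NBA.

(a) If all demands can be routed fractionally within the capacities, they can be routed confluently with congestion $O(\log n)$. This order is best possible.

(b) One can find a feasible confluent flow of throughput $\mathrm{OPT}/O(\log\log n)$.

For completeness, Section 6 derives $\Omega(\log n/\log\log n)$ hardness under the NBA from the half-grid construction of [6].

### Ideas and credit

Leichter, Moseley and Pruhs [5] reduce a gammoid to a partition matroid by canceling cycles in a flow until its unsaturated part is a forest. They then work inward from pairs of sink portals at the ends of each tree. Section 2 applies a similar scheme at the frontier of a partly built confluent flow.

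The cycles we cancel are the sawtooth cycles of [1]. The algorithm of [1] then moves flow between one leaf and a neighboring sink. We instead move flow between *two leaves*, using the random step of dependent rounding [3]. This is unbiased and gives an exponential-moment bound that composes over any number of capacity scales (Section 3).

For general networks we follow the plan of [7]: round in a layered monotone network, then resolve conflicts between copies of the same node. Section 4 gives a new procedure for the second step, with loss linear in the number of layers.

## 2. Rounding one capacity scale

**Lemma 4.** Consider an acyclic digraph on $W\cup Z$, where the *terminals* $z\in Z$ have no outgoing arcs. Let $\delta:W\to\mathbb R_{\ge0}$, and let $f$ be a nonnegative flow with
$$f^{\rm out}(x)=\delta(x)+f^{\rm in}(x)\le c\quad(x\in W),\qquad p_z:=f^{\rm in}(z)\le c\quad(z\in Z).$$
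One can sample disjoint in-trees, one rooted at each terminal, that cover all $x$ with $\delta(x)>0$ and have the following property. Let $\Delta_z$ be the total of $\delta$ over the tree at $z$. Then for all $Y\subseteq Z$ and $0<\beta<1/c$,
$$\mathbb E\exp\Big(\beta\sum_{z\in Y}\Delta_z\Big)\le\prod_{z\in Y}(1+\gamma p_z),\qquad\text{where }\frac1\gamma=\frac1\beta-c.\tag{1}$$

*Proof.* We grow the trees by contracting nodes into terminals. Throughout, we delete arcs of flow zero and merge parallel arcs. Let $\Delta_z$ be the amount of $\delta$ contracted into $z$ so far, and let $P_z$ be the current inflow of $z$. We maintain flow conservation and the bounds $f^{\rm out}(x)\le c$ and $P_z\le c$.

Let $H$ consist of the current arcs and the reversals of the arcs entering terminals, with isolated nodes omitted. While an arc remains, perform the first applicable step below.

**Absorb.** Suppose $x\in W$ has exactly one outgoing arc, and it enters a terminal $z$. Attach $x$ to the tree of $z$ by a corresponding original arc, and contract $x$ into $z$. Then $\Delta_z$ increases by $\delta(x)$ and $P_z$ decreases by $\delta(x)$. Terminals still have no outgoing arcs, so the current graph stays acyclic.

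**Cancel.** Suppose $H$ has a simple directed cycle of length at least three. Decrease the flow on its forward arcs, and increase it equally on the arcs whose reversals it uses, until some flow becomes zero.

The cycle leaves each of its nodes in $W$ by a forward arc. Hence conservation is preserved and no outflow increases. It enters each of its terminals by a forward arc and leaves by a reversal, so every $P_z$ is unchanged.

**Resolve two leaves.** Otherwise, let $C$ be a strong component of $H$ with no outgoing arc. Every node of $H$ has an outgoing arc, so $|C|\ge2$.

Each arc of $C$ lies on a simple cycle, which must have length two. Since the current graph is acyclic, this cycle consists of an arc into a terminal and its reversal. So $C$ is a bidirected bipartite graph, and it is a tree because there are no longer cycles. It contains every outgoing arc of its nodes in $W$ and every incoming arc of its terminals. Since Absorb does not apply, all its leaves are terminals.

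Take a path $z_0,x_1,z_1,\dots,x_k,z_k$ between two leaves. Put
$$a=\min_i f(x_iz_{i-1}),\qquad a'=\min_i f(x_iz_i).$$
Let $\eta=a'$ with probability $a/(a+a')$, and $\eta=-a$ otherwise, so that $\mathbb E\eta=0$. Add $\eta$ to each $f(x_iz_{i-1})$ and subtract $\eta$ from each $f(x_iz_i)$.

All outflows are unchanged. The only terminal inflows that change are $P_{z_0}$, by $+\eta$, and $P_{z_k}$, by $-\eta$. Each of these two terminals has a single incoming arc, so its inflow is still at most $c$.

Every step removes an arc, so the process terminates. At the end, all uncontracted nodes have $\delta=0$.

To prove (1), consider
$$\Phi=\prod_{z\in Y}e^{\beta\Delta_z}(1+\gamma P_z).$$

- Cancel does not change $\Phi$.
- Absorb does not increase $\Phi$, because the derivative of $\ln(1+\gamma P)$ on $[0,c]$ is at least $\gamma/(1+\gamma c)=\beta$.
- In the third step, $\Phi$ is either affine in $\eta$ or quadratic with a negative leading coefficient. By Jensen's inequality, it does not increase in expectation.

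Initially $\Phi$ equals the right side of (1). At the end it equals $\exp(\beta\sum_{z\in Y}\Delta_z)$. ∎

## 3. Rounding many scales

A *graded network* is a digraph with sink $t$ in which every other node has a level in $\{1,\dots,K\}$, and levels never decrease along arcs. Nodes of level $j$ have capacity $c_j$, where $c_{j+1}\ge4c_j$. Given supplies $b\ge0$, the *load* of a node $x$ in a routing tree $R$ is $b(R_x)$.

**Proposition 5.** Suppose a graded network with $m$ arcs has a flow $f$ that sends supplies $b$, of total $F$, to $t$, with $f^{\rm out}(x)\le c_j$ at each node $x$ of level $j$. One can sample a routing tree $R$ containing the support of $b$ such that the following hold.

(a) With probability at least $1/2$, for every $j$, all nodes of level $j$ have load at most $2\ln(6m)\,c_j$.

(b) Put $\lambda=4\ln(8K)$. One can compute supplies $0\le b'\le b$, of expected total at least $F/2$, under which all nodes of each level $j$ have load at most $\lambda c_j$.

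*Proof.* Remove flow around directed cycles and delete arcs of flow zero. An *exit of level $j$* is an arc from level $j$ to a higher level or to $t$. No arc enters the set of nodes of level at most $j$, so the exits of level $j$ carry total flow at most $F$.

Apply Lemma 4 independently to each level $j$, with $c=c_j$ and a separate terminal for each exit of that level. Let $\delta(x)$ be $b(x)$ plus the flow entering $x$ from lower levels. The head of an exit is $t$ or has $\delta>0$, so the sampled trees join into a routing tree $R$.

Let $L_e$ be the supply that $R$ sends through an exit $e$, with $L_e=0$ if $e$ is unused. We claim that if $e$ has level $j$, then
$$\mathbb E\big[e^{L_e/(2c_j)}-1\big]\le 2f(e)/c_j.\tag{2}$$

For $i\le j$, let $Q_i$ be the set of nodes of levels $i,\dots,j$ whose path in $R$ uses $e$. Define
$$X_i=b(Q_i)+(\text{flow of }f\text{ entering }Q_i\text{ from levels below }i).$$
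Then $X_j=\Delta_e$ and $X_1=L_e$. Also, $X_i$ depends only on the samples at levels $i,\dots,j$.

Define $\beta_1,\dots,\beta_{j+1}$ by
$$1/\beta_1=2c_j,\qquad 1/\beta_{i+1}=1/\beta_i-c_i.$$
Since $c_1+\dots+c_j\le\frac43c_j$, these numbers are positive and increasing, and $\beta_{j+1}\le 2/c_j$.

Fix $i<j$ and condition on the samples above level $i$. Let $Y$ be the set of exits of level $i$ whose heads lie in $Q_{i+1}$. Then
$$X_i=\big(X_{i+1}-f(Y)\big)+\sum_{z\in Y}\Delta_z,\qquad X_{i+1}\ge f(Y).$$
By (1), the conditional expectation of $e^{\beta_iX_i}$ is at most
$$e^{\beta_i(X_{i+1}-f(Y))}\,e^{\beta_{i+1}f(Y)}\le e^{\beta_{i+1}X_{i+1}}.$$
Iterating, and then applying (1) to the single terminal $e$, gives
$$\mathbb E\,e^{\beta_1L_e}\le\mathbb E\,e^{\beta_j\Delta_e}\le1+\beta_{j+1}f(e).$$
This proves (2).

The load of a node is at most $L_e$, where $e$ is the first exit on its path. Since $f(e)\le c_j$, Markov's inequality gives $\Pr[L_e>sc_j]\le3e^{-s/2}$. A union bound proves (a).

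For (b), delete all supply that passes through an exit $e$ with $L_e>\lambda c_j$, where $j$ is the level of $e$. The function $s/(e^{s/2}-1)$ is decreasing, so (2) gives
$$\mathbb E\big[L_e\mathbf 1_{\{L_e>\lambda c_j\}}\big]\le\frac{2\lambda f(e)}{e^{\lambda/2}-1}.$$
Summing over all exits and using $\ln(8K)\le3K$, the expected deleted supply is at most
$$\frac{8K\ln(8K)}{64K^2-1}\,F\le\frac{24}{63}F<\frac F2.\qquad∎$$

**Proof of Theorem 3(a).** Round the capacities up to powers of 4, and use the resulting values as levels. Proposition 5(a) gives congestion at most $8\ln(6|A|)$ with probability at least $1/2$.

For the lower bound, take a complete binary tree of depth $k$, directed away from its root, and join its leaves to $t$. Give every tree node capacity 1 and demand $1/2$. Splitting flow evenly keeps every load below 1. In a confluent routing of all demands, the path from the root collects at least $(k+1)/2=\Omega(\log n)$. ∎

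## 4. From a layered tree to a tree in $G$

Give each $v\in V$ a *height* $h(v)\in\{1,\dots,K\}$ and a *start level* $\sigma(v)\in\{1,\dots,h(v)\}$. The *layered graph* $G^*$ consists of $t$ and the copies $(v,j)$ for $1\le j\le h(v)$. The copy $(v,j)$ has level $j$. The arcs are:

- $(u,i)\to(v,j)$ when $uv\in A$ and $i\le j$;
- $(v,i)\to(v,j)$ when $i<j$;
- $(u,i)\to t$ when $ut\in A$.

A supply $b(v)$ is placed at $(v,\sigma(v))$. A routing tree of $G^*$ may send different copies of a node in different directions. The next lemma repairs this.

**Lemma 6.** Let $R$ be a routing tree of $G^*$ containing the support of $b$. Suppose every node $x$ of level $j$ has load $M(x)\le a_j$, where $a_1>0$ and $a_{j+1}\ge4a_j$.

Then one can compute a routing tree $T$ of $G$, with labels $1\le r(v)\le h(v)$ that never decrease toward $t$, such that the set $S=\{v\in V(T)\setminus\{t\}:r(v)\ge\sigma(v)\}$ satisfies
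$$b(S)\ge\tfrac12b(V),\qquad b(S\cap T_v)\le5Ka_{r(v)}\quad\text{for all }v\in V(T)\setminus\{t\}.$$

*Proof.* Start with $T=\{t\}$. Put $r(t)=\infty$, and $r(v)=0$ for nodes outside $T$. The set $S$ is always defined from the current labels.

Call $t$ *covered*, and call $(v,j)$ covered if $j\le r(v)$. A node $x$ of $R$ is *pending* if it is uncovered and its parent in $R$ is covered. The *anchor* of $x$ is the node of $G$ underlying that parent. The anchor of a pending node of level $j$ has label at least $j$.

For $w\in V(T)$, define
$$U_0(w)=\frac{b(S\cap T_w)}K,\qquad U_j(w)=\sum_{\substack{x\text{ pending of level }j\\ \text{anchored in }T_w}}M(x)\quad(j\ge1).$$
Since labels never decrease toward $t$, we have $U_j(w)=0$ for $j>r(w)$.

Put $a_0=0$ and $\theta(k,j)=5a_k-4a_j$. Then
$$\theta(k,j)+3a_j\le\theta(k,i)\qquad\text{for }0\le i<j.\tag{3}$$
We maintain the invariant
$$U_j(w)\le\theta(r(w),j)\qquad\text{for }w\ne t\text{ and }0\le j\le r(w).\tag{4}$$

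For $1\le j\le r(w)$, call $w\ne t$ *$j$-full* if $U_0(w)\ge\theta(r(w),j)$. A pending node of level $j$ is *blocked* if the path in $T$ from its anchor to $t$, including the anchor, contains a $j$-full node.

**Observation.** Assume (4). Suppose that, for every pending node of level $j$ anchored in $T_w$, the anchor lies in $T_y$ for some $j$-full $y\in T_w$. Then $U_j(w)\le U_0(w)$.

To see this, take the $j$-full nodes $y\in T_w$ whose subtrees are maximal. These subtrees are disjoint, and each satisfies $U_j(y)\le\theta(r(y),j)\le U_0(y)$. Summing proves the observation.

**The algorithm.** While an unblocked pending node exists, choose one, $x=(u,j)$, of *minimum level*. Let $v$ be its anchor. Make $v$ the parent of $u$ in $T$, and set $r(u)=j$. If $u$ was already in $T$, its subtree moves with it.

Before the step we have $r(u)<j\le r(v)$, so $v$ is not a descendant of $u$. Hence $T$ remains a routing tree, and labels still never decrease toward $t$. Each step raises a label, so there are at most $nK$ steps.

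**The invariant is preserved.** Primes denote values after the step. Only copies of $u$ become covered. So only $u$ can join $S$, and every newly pending node is anchored at $u$. No $U_i$ can therefore increase, except at $u$ and on the path from $v$ to $t$.

*At $u$.* Let $0\le i<j$. The old value of $U_i(u)$ is at most $5a_{j-1}$, where we take it to be zero if $u$ was outside $T$.

Newly pending nodes are children in $R$ of copies $(u,k)$ with $k\le j$. Their loads total at most $a_1+\dots+a_j\le\frac43a_j$. If $u$ joins $S$, it contributes $b(u)\le a_{\sigma(u)}\le a_j$. Hence
$$U_i'(u)\le5a_{j-1}+\tfrac43a_j\le3a_j\le\theta(j,i).\tag{5}$$
The pending nodes of level $j$ anchored in $T'_u$ are all children of $x$ in $R$. Thus
$$U_j'(u)\le M(x)\le a_j=\theta(j,j).\tag{6}$$

*At a node $w\ne t$ on the path from $v$ to $t$.* For $i>j$, the value $U_i(w)$ does not increase. The value $U_j(w)$ loses $M(x)$ and, by (6), gains at most $M(x)$.

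It remains to consider $i<j$. Since $x$ was unblocked, no node on the path from $v$ to $t$ was $j$-full. By (3), none was $i$-full for any $1\le i<j$.

By the minimality of $j$, all pending nodes of such a level $i$ were blocked. Those anchored in $T_w$ were therefore blocked by nodes inside $T_w$, and the Observation applies. So for every $0\le i<j$, the case $i=0$ being immediate,
$$U_i(w)\le U_0(w)<\theta(r(w),j).$$
Using (5) and (3),
$$U_i'(w)\le U_i(w)+U_i'(u)\le\theta(r(w),j)+3a_j\le\theta(r(w),i).$$
This proves that (4) is preserved.

**Conclusion.** The case $j=0$ of (4) is the required load bound.

At termination, all pending nodes are blocked. The Observation with $w=t$ gives $U_j(t)\le b(S)/K$ for each $j\ge1$.

If $v\notin S$ and $b(v)>0$, then $(v,\sigma(v))$ is uncovered, so its path in $R$ contains a pending node. Therefore
$$b(V\setminus S)\le\sum_{j=1}^KU_j(t)\le b(S).\qquad∎$$

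## 5. The throughput algorithms

A standard greedy argument converts partly served demands into fully served ones.

**Lemma 7.** Let $T$ be a routing tree with capacities $\mu'$, and let $S\subseteq V(T)\setminus\{t\}$. Suppose $d(u)\le\mu'(v)$ whenever $u\in S\cap T_v$. Suppose also that $0\le y\le d$ and $y(S\cap T_v)\le\mu'(v)$ for all $v\ne t$. Then one can find $S'\subseteq S$, feasible for $\mu'$, with $d(S')\ge y(S)/2$.

*Proof.* Scan $S$ in nonincreasing order of demand, accepting each demand that fits.

If $u$ is rejected, mark a node $v$ on its path whose current load $L$ satisfies $L+d(u)>\mu'(v)$. Then $L>0$, so $L\ge d(u)$ by the scanning order. Hence $L>\mu'(v)/2$.

The maximal subtrees rooted at marked nodes are disjoint. In each of them,
$$y(S\cap T_v)\le\mu'(v)\le2d(S'\cap T_v).$$
All demands of $S$ outside these subtrees were accepted. ∎

**Proposition 8.** Let $1\le\rho\le2$, and let $\tau_1,\dots,\tau_K>0$ satisfy $\tau_{j+1}\ge4\tau_j$. Suppose we are given heights, start levels and a set $D\subseteq V$ such that:

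1. $\tau_{h(v)}\le\mu(v)<4\tau_{h(v)}$ for every $v\in V$;
2. $d(v)\le\rho\,\tau_{\sigma(v)}$ for every $v\in D$.

Suppose there is a feasible confluent flow $(T^*,S^*)$ with $S^*\subseteq D$, in which the path of each $v\in S^*$ uses only nodes of height at least $\sigma(v)$. Then one can find a confluent flow of congestion at most $\rho$ and expected throughput at least
$$\frac{d(S^*)}{160K\lambda},\qquad\lambda=4\ln(8K).$$

*Proof.* Give level $j$ of $G^*$ capacity $c_j=4\tau_j$. Compute a maximum fractional flow to $t$, with supplies $0\le b(v)\le d(v)$ for $v\in D$ and $b=0$ elsewhere. Let $F$ be its value.

We first show that $F\ge d(S^*)$. For $v\ne t$ in $T^*$, let $j^*(v)$ be the minimum height on its path to $t$. Both $j^*$ and the loads are nondecreasing toward $t$. By condition 1, the load of $v$ is therefore at most $c_{j^*(v)}$.

Embed $T^*$ in $G^*$ using the copies $(v,j^*(v))$. For $v\in S^*$ with $\sigma(v)<j^*(v)$, also send $d(v)$ from $(v,\sigma(v))$ to $(v,j^*(v))$. This extra copy carries only $d(v)\le c_{\sigma(v)}$. The resulting flow is feasible and has value $d(S^*)$.

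Now apply Proposition 5(b) to the maximum flow, obtaining $R$ and $b'$. Then apply Lemma 6 with $a_j=4\lambda\tau_j$. This gives $T$, $r$ and $S$ with
$$\mathbb E\,b'(S)\ge F/4,\qquad b'(S\cap T_v)\le20K\lambda\,\tau_{r(v)}\le20K\lambda\,\mu(v).$$
Replace $S$ by $S\cap D$, which does not change $b'(S)$.

For $u\in S\cap T_v$ we have $\sigma(u)\le r(u)\le r(v)\le h(v)$, and so $d(u)\le\rho\mu(v)$. Lemma 7, with $\mu'=\rho\mu$ and $y=b'/(20K\lambda)$, finishes the proof. ∎

**Proof of Theorem 1.** Scale so that $\max d=1$, and replace each capacity by $\min\{\mu(v),n\}$. This does not change the feasible solutions. By the NBA, all capacities now lie in $[1,n]$.

Put $\tau_j=4^{j-1}$ and $K=1+\lfloor\log_4n\rfloor$, and define heights by condition 1. Apply Proposition 8 with $D=V$, $\sigma\equiv1$, $\rho=1$ and an optimal $(T^*,S^*)$. The approximation ratio is $160K\lambda=O(\log n\log\log n)$. ∎

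**Preprocessing without the NBA.** For the remaining two results, prepare the instance as follows.

1. Discard every demand that cannot be routed even on its own. If no positive demand remains, stop.
2. Scale so that the largest remaining demand is 1. Then $\mathrm{OPT}\ge1$.
3. Discard demands below $1/(2n)$. This loses at most half of OPT.
4. Delete nodes of capacity below $1/(2n)$, which no remaining demand can use, and cap the other capacities at $n$.

These operations preserve monotonicity.

**Proof of Theorem 2.** After preprocessing, consider the $O(1/\varepsilon)$ numbers $\phi=(1+\varepsilon)^i$ in $[1,4)$, where $i$ is an integer. Let
$$D_\phi=\{v:\ \phi4^k\le d(v)<(1+\varepsilon)\phi4^k\text{ for some }k\in\mathbb Z\}.$$
These sets cover all positive demands. So one of them contains an $\Omega(\varepsilon)$ fraction of the throughput of an optimal solution.

For each $\phi$, let $\tau_1<\dots<\tau_K$ be the numbers $\phi4^k$ in $(1/(8n),n]$. Then $K=O(\log n)$. Define heights by condition 1. For $v\in D_\phi$, let $\sigma(v)$ be the largest $j$ with $\tau_j\le d(v)$, and put $\sigma=1$ elsewhere.

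Any node that feasibly carries the demand of $v\in D_\phi$ has height at least $\sigma(v)$. Proposition 8 therefore applies with $\rho=1+\varepsilon$, $D=D_\phi$, and the optimal solution restricted to $D_\phi$. Return the best result over all $\phi$. ∎

**Proof of Theorem 3(b).** After preprocessing, compute a maximum fractional flow in $G$ with supplies $b\le d$. Its value is at least $\mathrm{OPT}/2$.

Rounding capacities up to powers of 4 makes $G$ a graded network with $K=O(\log n)$ levels. Proposition 5(b) gives a tree $R$ and supplies $b'$ such that $y=b'/(4\lambda)$ respects the capacities $\mu$.

For $u\in R_v$, preprocessing and monotonicity give $d(u)\le\mu(u)\le\mu(v)$. So Lemma 7 applies, and the total loss is $O(\lambda)=O(\log\log n)$. ∎

## 6. The lower bound

The construction in this section follows Shepherd and Vetta [6].

**Proposition 9.** For some constant $\kappa>0$, it is NP-hard to approximate OPT within $\kappa\log n/\log\log n$, even under the NBA.

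*Proof.* Given a digraph $J$ with distinct nodes $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ [2]. Let $q=|V(J)|$ and $H_q=\sum_{i\le q}1/i$.

Place wires $1,\dots,q$ side by side, from left to right. Run stages $k=q,q-1,\dots,1$. In stage $k$, wire $k$ moves right by adjacent swaps across wires $q,q-1,\dots,k+1$. After this stage the order is
$$1,\dots,k-1,\ q,q-1,\dots,k.$$

Replace each crossing by a copy of $J$ with unit node capacities. One wire enters at $s_1$ and leaves at $t_1$. The other enters at $s_2$ and leaves at $t_2$.

On wire $i$, put a node of capacity $1/i$ at the start, between consecutive crossings, and at the end. Join the end node to $t$. Attach to the start node $\lfloor q/i\rfloor$ pendant nodes of capacity 1 and demand $1/q$. The NBA holds, and $\log n=\Theta(\log q)$.

If the disjoint paths exist, each wire can carry all its own demand. So $\mathrm{OPT}\ge H_q/2$.

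Suppose they do not exist, and take any feasible confluent flow. Call the subtrees at the children of $t$ its *branches*. Each branch carries at most 1.

Paths in different branches keep their left-to-right order. Indeed, their order could change only at a crossing that both enter. They cannot both stay on their own wires there, so they exchange wires, and thus keep their positions.

Let $x_k\le1$ be the served demand of wire $k$, all of which follows one path. Put $X_k=\sum_{i\ge k}x_i$. Suppose $x_k>0$, and let this path be on wire $j\ge k$ after stage $k$. Then $x_k\le1/j$.

At least $X_{k+1}-1$ of the demand from wires $k+1,\dots,q$ lies in other branches. It is still to the right of this path, so it is on wires $k,\dots,j-1$. Hence
$$X_{k+1}-1\le\sum_{i=k}^{j-1}\frac1i\le1+\ln\frac jk.$$
It follows that $x_ke^{X_{k+1}}\le e^2/k$, which also holds when $x_k=0$. Since $e^x-1\le2x$ on $[0,1]$,
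$$e^{X_k}-e^{X_{k+1}}\le2e^2/k.$$
Summing over $k$ gives $X_1\le\ln(1+2e^2H_q)=O(\log\log q)$. The two cases therefore differ by a factor $\Omega(\log n/\log\log n)$. ∎

Theorem 1 and Proposition 9 show that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best achievable ratio under the NBA is $(\log n)^{1\pm o(1)}$. A factor of $(\log\log n)^2$ between the two bounds remains open.
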